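# Eilenberg–Watts and Morita theorems for Hilbert modules without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Eilenberg–Watts and Morita theorems for Hilbert modules over C\*-algebras and C\*-categories assume that functors are strongly continuous on bounded sets. We classify all equivalences of Hilbert module categories without this assumption. Discontinuous equivalences exist, already over ℓ^∞. Every equivalence is uniquely an explicit "reflection" followed by a tensor product with an imprimitivity bimodule. Consequently the bare linear category of Hilbert modules determines a C\*-category up to Morita equivalence. For separable targets we also remove the continuity assumption from the Eilenberg–Watts theorem for functors that have an adjoint, and for all functors between categories of countably generated modules. Finally, we determine exactly when preservation of direct sums can replace continuity.

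## 1. Introduction

Let 𝒜 and ℬ be locally small C\*-categories, not necessarily unital. C\*-algebras are the one-object case. We write Hilb 𝒜 for the C\*-category of small (set-generated) right Hilbert 𝒜-modules and bounded adjointable operators, as in [He, PM]. The Yoneda embedding is ι: x ↦ h_x.

A *C\*-functor* between module categories is a unital linear functor preserving adjoints. A *C\*-equivalence* is a C\*-functor that is an equivalence. *Continuous* means continuous on bounded sets for the strong topology, that is, for pointwise convergence of operators and their adjoints. We assume global choice, so that quasi-inverses exist.

### Previous results

The most general forms of the two theorems that I know are the following.

**Theorem** (Pander Maat [PM, §4]).

1. *A C\*-functor Φ: Hilb 𝒜 → Hilb ℬ is continuous if and only if it is unitarily isomorphic to a tensor product functor. In that case Φ ≅ −⊗_𝒜 Φι.*
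2. *Up to unitary isomorphism, the continuous C\*-equivalences are the tensor products with imprimitivity bimodules.*

We call 𝒜 and ℬ *Morita equivalent* if an imprimitivity bimodule between them exists.

For C\*-algebras the theorem is due to Blecher [Bl], and Muhly, Skeide and Solel [MSS] gave another proof of part 1. Overlapping results of Ferrier on small C\*-categories are described in [PM]. The theory of adjoint functors in [KPW, CCH] also starts from tensor product functors.

The known automatic continuity results need separability. Brown [Br] recovers a separable C\*-algebra from its multiplier algebra. Anoussis and Todorov [AT] show that isomorphisms between the endomorphism algebras of countably generated modules over a separable unital algebra preserve compact operators. Such arguments cannot extend to all algebras, since M(c₀) = M(ℓ^∞).

### New results

Ideals are always closed. A C\*-algebra is *dual* if it is isomorphic to an algebra of compact operators on a Hilbert space. An ideal ℐ of 𝒜 is *essential* if each ℐ(x,x) is essential in 𝒜(x,x). In that case 𝒜 embeds in the multiplier category Mℐ.

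**Definition.** An essential ideal ℐ of 𝒜 is *reflecting* if

- (R1) atb ∈ 𝒜 for all composable a, b ∈ 𝒜 and t ∈ Mℐ;
- (R2) every 𝒜(x,x)/ℐ(x,x) is dual.

For each reflecting ideal we construct in §3 a C\*-autoequivalence σ_ℐ of Hilb 𝒜 with σ_ℐ² ≅ id. The ideal 𝒜 itself is reflecting, and σ_𝒜 ≅ id.

**Theorem A (all equivalences).** *Let Φ: Hilb 𝒜 → Hilb ℬ be any C\*-equivalence. There are a reflecting ideal ℐ of 𝒜, an 𝒜–ℬ imprimitivity bimodule X, and a unitary isomorphism*

$$\Phi\;\cong\;\sigma_{\mathcal I}(-)\otimes_{\mathcal A}X .$$

*The ideal ℐ is unique, X is unique up to unitary isomorphism, and every pair (ℐ, X) occurs. The functor Φ is continuous if and only if ℐ = 𝒜.*

For example, the kernel I ⊂ ℓ^∞ of a free ultrafilter is reflecting, and σ_I interchanges the modules ℓ^∞ and I. So the C\*-category of Hilbert modules does not determine which operators are compact, or even which modules are finitely generated. It nevertheless determines the Morita class.

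**Theorem B (Morita theorem).**

1. *𝒜 and ℬ are Morita equivalent if and only if Hilb 𝒜 and Hilb ℬ are equivalent as ℂ-linear categories. No continuity or compatibility with adjoints is required.*
2. *Hilb 𝒜 and Hilb ℬ are equivalent as ordinary categories if and only if 𝒜 is a direct sum of ideals 𝒜₁ ⊕ 𝒜₂ such that ℬ is Morita equivalent to $\mathcal A_1\oplus\overline{\mathcal A_2}$. The bar denotes the conjugate complex structure.*

For functors that need not be equivalences we prove two further theorems.

**Theorem C (Eilenberg–Watts theorem without continuity).** *A C\*-functor Φ is unitarily isomorphic to −⊗_𝒜 Φι in each of the following cases.*

1. *Every ℬ(y,y) is separable, and Φ: Hilb 𝒜 → Hilb ℬ has a left or right adjoint as an ordinary functor.*
2. *Every 𝒜(x,x) is σ-unital, ℬ has separable hom-spaces, and Φ is any C\*-functor from countably generated Hilbert 𝒜-modules to countably generated Hilbert ℬ-modules.*

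**Theorem D (direct sums).** *If every 𝒜(x,x) is dual, then every C\*-functor Hilb 𝒜 → Hilb ℬ that preserves direct sums is a tensor product functor. Otherwise there is a nonzero C\*-functor Hilb 𝒜 → Hilb ℂ that annihilates every compact operator, but preserves all direct sums, operators with dense range, and strong limits of bounded sequences.*

To my knowledge all four theorems are new even for C\*-algebras.

## 2. Preliminaries

Write L(E,F) and K(E,F) for the adjointable and compact operators. We use the following facts from [PM, §§2–3].

- Hilb 𝒜 is locally small, K is an essential ideal of L, and L(E) = M(K(E)).
- Approximate units of K(E) converge strongly to 1.
- K(h_x,E) = E(x) and K(h_x,h_y) = 𝒜(x,y). Under these identifications ⟨e,f⟩ = e\*f and θ_{e,f} = ef\*.
- Every morphism in a C\*-category is the product of a morphism and an endomorphism, in either order.

As for C\*-algebras, a morphism a lies in a given ideal if and only if a\*a does, and if and only if aa\* does. Closures and density in modules are understood objectwise.

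Our first lemma is the standard part of the Eilenberg–Watts argument; compare [MSS, PM].

**Lemma 2.1.** *Let Φ be a C\*-functor to Hilb ℬ, defined on a full subcategory of Hilb 𝒜 that contains the representable modules. If Φ(K(E))Φ(E) has dense span in Φ(E) for every E, then Φ ≅ −⊗_𝒜 Φι unitarily.*

*Proof.* For e ∈ K(h_x,E) and ξ ∈ Φ(h_x)(y), put ψ_E(e⊗ξ) = Φ(e)ξ. Since

$$\langle\Phi(e)\xi,\Phi(f)\zeta\rangle=\langle\xi,\Phi(e^*f)\zeta\rangle,$$

this defines an inner-product-preserving map E⊗_𝒜 Φι → Φ(E), natural in E. Its range is closed and contains every Φ(ef\*)ζ = Φ(e)Φ(f\*)ζ. So it is onto. ∎

**Lemma 2.2.** *A possibly large Hilbert module is small if its operators θ_{e,e} can be indexed by a set. In particular, closed submodules of small modules are small.*

*Proof.* Choose a set of vectors realizing all these operators. We have e = lim_n θ_{e,e}(e(⟨e,e⟩+1/n)^{-1}). Hence if θ_{e,e} = θ_{f,f}, then e lies in the closed submodule generated by f. ∎

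By [Di, 4.7.20], the following conditions on a C\*-algebra are equivalent:

- it is dual;
- it is a c₀-sum of algebras K(H);
- every closed left ideal is the left annihilator of its right annihilator;
- the nonzero spectral points of every self-adjoint element are isolated.

Put D^⊥ = {q : qD = Dq = 0}. Closed left ideals correspond to hereditary C\*-subalgebras, so the third condition says that D^{⊥⊥} = D for every hereditary C\*-subalgebra D.

For algebras the next lemma is due to Magajna [Ma].

**Lemma 2.3.** *Suppose that all endomorphism algebras of a C\*-category 𝒟 are dual. If Y is a closed submodule of a Hilbert 𝒟-module Z, then Z = Y ⊕ Y^⊥. In particular Y^{⊥⊥} = Y.*

*Proof.* Let p ∈ 𝒟(x,x) be a minimal projection. Then Z(x)p is a Hilbert space with closed subspace Y(x)p. Let z ∈ Z(x)p be orthogonal to Y(x)p. For every vector y of Y we have y⟨y,z⟩ ∈ Y(x)p, so ⟨z,y⟩⟨y,z⟩ = 0. Thus z ∈ Y^⊥. The closed submodule Y ⊕ Y^⊥ therefore contains every Z(x)p, and these spaces have dense span in Z(x). ∎

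### Ideals of compact operators

For an ideal ℐ of 𝒜, put

$$E_{\mathcal I}(x)=\{e\in E(x):\langle e,e\rangle\in\mathcal I\}=E(x)\,\mathcal I(x,x).$$

This is a closed submodule of E, and it is preserved by adjointable operators. The compact operators E → F with range in F_ℐ form an ideal K_ℐ of L.

A compact operator T on E is a limit of sums of operators Tθ_{e,f} = θ_{Te,f}. Moreover θ_{ga,f} = θ_{g,fa\*}. It follows that

$$K_{\mathcal I}(E)=\overline{\operatorname{span}}\{\theta_{e,f}:e,f\in E_{\mathcal I}\}\cong K(E_{\mathcal I}),\tag{2.1}$$

where the isomorphism is restriction.

Every ideal J ⊂ K of L equals K_ℐ for the unique ideal ℐ(x,y) = J(h_x,h_y). Indeed, e ∈ K(h_x,F) lies in J exactly when e\*e ∈ ℐ. A compact operator T lies in J exactly when every Te does.

Now let ℐ be essential, let J = K_ℐ, and put

$$N(E,F)=L(E_{\mathcal I},F_{\mathcal I}).$$

Restriction L → N is injective: if T kills E_ℐ, then ⟨Te,Te⟩ℐ(x,x) = 0 for every e ∈ E(x). So we have C\*-categories with the same objects,

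$$J\subset K\subset L\subset N .$$

By (2.1), applied to finite direct sums, N is the multiplier category of J. In particular, **N depends only on the C\*-category L and its ideal J**. Also N(h_x,h_y) = Mℐ(x,y).

**Lemma 2.4.**

- (P1) *An element T ∈ N(E,F) lies in L if and only if TK(E) ⊂ K and K(F)T ⊂ K.*
- (P2) *If D is a hereditary C\*-subalgebra of K(E) containing J(E), there are a module G and a unitary u ∈ N(G,E) with uK(G)u\* = D.*

*Proof.* In (P1), necessity is clear. Conversely, by factorization the conditions imply that T, viewed in N(E⊕F), multiplies K(E⊕F) into itself on both sides. Some T′ ∈ L(E⊕F) = M(K(E⊕F)) gives the same multiplier. Then T − T′ annihilates J(E⊕F), so T = T′.

For (P2), let G be the closed span of DE. It is small by Lemma 2.2. It contains the closed span of J(E)E, which is E_ℐ, so G_ℐ = E_ℐ. Let u be the identity of E_ℐ. Then uK(G)u\* is the closed span of DK(E)D, which is D. ∎

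## 3. Reflections

Fix a reflecting ideal ℐ, with J and N as above. For a module E define

$$\widehat E(x)=\overline{\operatorname{span}}\;N(h_x,E)\,\mathcal A(x,x)\subset N(h_x,E).$$

Let 𝒜 act by composition, and put ⟨ξ,ζ⟩ = ξ\*ζ. This inner product takes values in 𝒜 by (R1). So Ê is a Hilbert 𝒜-module containing E. It is small by Lemma 2.2, because θ_{ξ,ξ} is left multiplication by ξξ\* ∈ N(E).

Since J is an ideal of N, we have Ê(x)ℐ(x,x) ⊂ J(h_x,E) = E_ℐ(x). Hence Ê_ℐ = E_ℐ.

The construction of Ê uses only E_ℐ. Therefore every closed submodule G with E_ℐ ⊂ G ⊂ Ê has Ĝ = Ê, and the canonical embedding G → Ĝ is the given inclusion.

Each T ∈ L(E,F) extends by left composition to an adjointable map T̂: Ê → F̂. Define

$$\sigma_{\mathcal I}(E)=\{\xi\in\widehat E:\ \langle e,\xi\rangle\in\mathcal I\text{ for every vector }e\text{ of }E\},$$

and let σ_ℐ(T) be the restriction of T̂. The identity ⟨f,T̂ξ⟩ = ⟨T\*f,ξ⟩ shows that T̂ maps σ_ℐ(E) into σ_ℐ(F). So σ_ℐ is a C\*-functor.

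**Proposition 3.1.** *We have σ_ℐ² ≅ id unitarily. For T ∈ L(E), the operators T and σ_ℐ(T) are both compact if and only if T ∈ K_ℐ(E).*

*Proof.* Write σ = σ_ℐ. We have E_ℐ ⊂ σE ⊂ Ê. By definition, σE/E_ℐ is the orthogonal complement of E/E_ℐ in the Hilbert 𝒜/ℐ-module Ê/E_ℐ. Since σE has the same enlargement Ê, the module σσE/E_ℐ is the double orthogonal complement. By (R2) and Lemma 2.3, σσE = E. The operators σσT and T agree on E_ℐ, so they are equal.

If T ∈ K_ℐ(E), then σT is compact by (2.1). Conversely, let T and σT be compact. For e, f in E and ξ in σE we have e⟨f,ξ⟩ ∈ E_ℐ. Hence σT has range in E_ℐ = (σE)_ℐ, so σT ∈ K_ℐ(σE). By (2.1), the common restriction of T and σT to E_ℐ is compact. Thus T ∈ K_ℐ(E). ∎

## 4. Proof of Theorem A

Let Φ be a C\*-equivalence. Put

$$K'(E,F)=\{T\in L(E,F):\Phi(T)\text{ is compact}\},\qquad J=K\cap K'.$$

Both K(E) and K′(E) are essential ideals of L(E), and hence so is J(E). Thus J = K_ℐ for an essential ideal ℐ = ℐ(Φ) of 𝒜. Let N be the multiplier category of J.

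The functor Φ carries J to an essential ideal of compact operators in Hilb ℬ, and it identifies the two multiplier categories. Apply Lemma 2.4 over ℬ and use essential surjectivity. This shows that **(P1) and (P2) hold for K′ as well as for K**, with the same J, L and N. Also KK′ ⊂ J and K′K ⊂ J. Steps 1–3 below use only these facts, so they are symmetric in K and K′.

Let R and R′ be the ideals of N generated by K and K′. Call a module G *K-minimal* if K(G) = J(G), and define *K′-minimal* similarly. By (P2), every module is unitarily isomorphic in N to a module of each kind.

If G is K′-minimal, then K′(E,G) = J(E,G) for every E. So (P1) for K′ becomes

$$L(E,G)=\{T\in N(E,G):TK'(E)\subset J\}.\tag{4.1}$$

**Step 1.** *We have KNK ⊂ K. If G is K′-minimal, then R(G) = K(G).*

Let G be K′-minimal, T ∈ N(E,G) and k ∈ K(E). Factor k = k₁k₂ in K(E). Since Tk₁K′(E) ⊂ J, equation (4.1) gives Tk₁ ∈ L. Hence Tk ∈ K. This proves

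$$N(E,G)\,K(E)\subset K(E,G).\tag{4.2}$$

The algebra R(G) is the closed span of the products (Sk₁)(Tk₂)\*, where S, T ∈ N(E,G), k₁, k₂ ∈ K(E), and E varies. So R(G) = K(G) by (4.2).

Now let T ∈ N(E,F), k ∈ K(E) and l ∈ K(F). Choose a unitary u ∈ N(G,E) with G K′-minimal. By (4.2),

$$lTk=(u^*T^*l^*)^*\,(u^*k)\in K .$$

Factorization extends this to all composable k, l ∈ K.

Write Q(E) = N(E)/J(E). Bars will denote images in Q(E), and annihilators are taken in Q(E).

**Step 2.** *For every E,*

$$\bar K(E)=\bar K'(E)^\perp\cap\bar R(E),\qquad \bar K'(E)=\bar K(E)^\perp\cap\bar R'(E).\tag{4.3}$$

By symmetry it suffices to prove the first equality. The inclusion from left to right is clear.

Conversely, let T ∈ R(E) satisfy TK′(E) ⊂ J. Choose a unitary u ∈ N(G,E) with G K′-minimal, and put S = u\*T. Then S ∈ L by (4.1), and SS\* ∈ R(G) = K(G). Hence S ∈ K, so T\*T = S\*S ∈ K(E). If T is positive, this gives T ∈ K(E). That suffices, because both sides of the equality are C\*-algebras and positive elements lift.

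**Step 3.** *We have R = R′, and $\bar R(E)$ is dual for every E.*

Fix E and omit it from the notation. Let D be a hereditary C\*-subalgebra of $\bar R$. Use a unitary in N to pass to a K′-minimal module, where R = K by Step 1, and then apply (P2). This gives a module G and a unitary in N(G,E) that carries $\bar K(G)$ onto D. Unitaries in N preserve J, R and R′. So the two equalities (4.3) for G give

$$D=(D^\perp\cap\bar R')^\perp\cap\bar R.\tag{4.4}$$

First take $D=\bar R\cap\bar R'$. If $q\in D^\perp\cap\bar R'$ and $r\in\bar R$, then qr ∈ D. So q\*qr = 0, and hence qr = 0. The right side of (4.4) is therefore $\bar R$, which gives $\bar R\subset\bar R'$. By symmetry, R = R′.

Equation (4.4) now says that every hereditary C\*-subalgebra of $\bar R$ is its own double annihilator in $\bar R$. Thus $\bar R$ is dual.

**Step 4.** *The ideal ℐ(Φ) is reflecting, and it determines K′.*

Step 1, applied to representable modules, is (R1). The algebra 𝒜(x,x)/ℐ(x,x) is $\bar K(h_x)$, a C\*-subalgebra of the dual algebra $\bar R(h_x)$. This gives (R2). Finally, (4.3) and Step 3 give

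$$\bar K'(E)=\bar K(E)^\perp\cap\bar R(E),$$

and the right side is defined from 𝒜 and ℐ alone.

**Step 5.** *The following are equivalent: Φ is continuous; ℐ(Φ) = 𝒜; K′ = K.*

Let Φ be continuous, and let (u_λ) be an approximate unit of K(E). Then Φ(u_λ) → 1 strongly. For k ∈ K′(E), the operator Φ(k) is compact, so Φ(u_λk) → Φ(k) in norm. Since Φ is isometric, k ∈ K(E). Thus K′ = J. By Step 3, R = R′ = J, so K = J and ℐ = 𝒜.

If ℐ = 𝒜, then J = K, so R′ = R = J and K′ = K.

If K′ = K, then Φ(K(E)) = K(ΦE). By Lemma 2.1, Φ is a tensor product functor, and so it is continuous.

**Conclusion.** Put ℐ = ℐ(Φ). By Proposition 3.1, ℐ(σ_ℐ) = ℐ. By Step 4, Φ(T) is therefore compact if and only if σ_ℐ(T) is compact.

Since σ_ℐ² ≅ id, the equivalence Ψ = Φσ_ℐ preserves and reflects compactness. By Step 5, Ψ and its quasi-inverse are continuous. By [PM], Ψ ≅ −⊗_𝒜 X for an imprimitivity bimodule X. Then Φ ≅ Ψσ_ℐ has the required form.

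Conversely, every pair (ℐ, X) defines a C\*-equivalence Φ. By Step 5, tensoring with X preserves and reflects compactness, so ℐ(Φ) = ℐ(σ_ℐ) = ℐ. Also X ≅ Φσ_ℐι. This proves uniqueness. The assertion about continuity is Step 5. ∎

## 5. Proof of Theorem B

For an algebra isomorphism φ of C\*-algebras, put φ′(y) = (φ⁻¹(y\*))\*. We use Okayasu's polar decomposition theorem [Ok]:

*Every such φ has the form πρ, where π is a \*-isomorphism and ρ is a bounded automorphism with ρ′ = ρ and spectrum in (0,∞).*

Then φ′φ = ρ². So ρ is the principal square root of φ′φ in the holomorphic functional calculus.

**Part 1.** A Morita equivalence gives a linear equivalence. Conversely, let Φ be a linear equivalence. Define Δ on each L(E,F) by

$$\Delta(T)=\bigl(\Phi^{-1}(\Phi(T)^*)\bigr)^*.$$

For modules E₁,…,E_n, applying Φ entrywise gives an algebra isomorphism

$$\varphi:L(E_1\oplus\dots\oplus E_n)\to L(\Phi E_1\oplus\dots\oplus\Phi E_n).$$

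The map φ′φ acts entrywise by Δ. Hence Δ is bounded on each L(E,F) and has spectrum in (0,∞). Moreover ρ acts entrywise by Δ^{1/2}.

The \*-isomorphism π = φρ⁻¹ therefore acts entrywise by T ↦ Φ(Δ^{-1/2}T). This formula does not depend on the list E₁,…,E_n. It thus defines a fully faithful C\*-functor with the same object map as Φ, which is a C\*-equivalence. Theorem A now provides an imprimitivity bimodule.

**Part 2.** Suppose 𝒜 = 𝒜₁ ⊕ 𝒜₂. Every module splits naturally as $E_{\mathcal A_1}\oplus E_{\mathcal A_2}$. Conjugating the complex structure of the second summand identifies Hilb 𝒜 and Hilb $(\mathcal A_1\oplus\overline{\mathcal A_2})$ as ordinary categories. This proves sufficiency.

Conversely, let Φ be an equivalence of ordinary categories. It is additive, since both categories have finite biproducts. The map z_E(λ) = Φ(λ1_E) is a unital ring homomorphism from ℂ to the centre of L(ΦE).

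We show that z_E is continuous. Let (λ_n) be bounded. Let D = diag(λ_n) on ⊕_ℕ E, and let v_n be the inclusions of the summands. If Φ(D) − μ is invertible, then Φ(v_n\*)(Φ(D) − μ)⁻¹Φ(v_n) is an inverse of z_E(λ_n) − μ. Central elements are normal, so ‖z_E(λ_n)‖ ≤ ‖Φ(D)‖. An additive map on ℂ that is bounded on bounded sequences is continuous. It follows that Φ is ℝ-linear.

Since z_E(i)² = −1, we have z_E(i) = i(2q_E − 1) for a central projection q_E. The central idempotents p_E = Φ⁻¹(q_E) are projections, and Tp_E = p_FT for all T ∈ L(E,F). Therefore 𝒜₁ = p𝒜 and 𝒜₂ = (1−p)𝒜 are complementary ideals, and p_E projects onto $E_{\mathcal A_1}$. Finally,

$$\Phi\bigl(i(2p_F-1)T\bigr)=i\,\Phi(T).$$

So Φ is a ℂ-linear equivalence on Hilb $(\mathcal A_1\oplus\overline{\mathcal A_2})$, and part 1 applies. ∎

## 6. Proof of Theorem C

The following compactness test is in the spirit of Brown's separability criterion [Br]. It makes no countability assumption on the module or on 𝒜.

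**Lemma 6.1.** *Let W be a Hilbert 𝒜-module, Z ∈ L(W), and P a positive linear map from L(W) to a separable C\*-algebra. If ‖Z\*SZ‖ ≤ ‖P(S)‖ for all S ≥ 0, then Z is compact.*

*Proof.* Replacing Z by (ZZ\*)^{1/2}, we may assume Z ≥ 0.

The set Λ = {k ∈ K(W)₊ : ‖k‖ < 1} is an upward directed approximate unit. Choose l₁, l₂, … in Λ whose images are dense in P(Λ). Choose an increasing sequence k_n ∈ Λ with k_n ≥ l_n. For every positive functional φ,

$$\sup_n\varphi P(k_n)=\sup_{k\in\Lambda}\varphi P(k).\tag{6.1}$$

We claim that k_nZw → Zw for every vector w. Given ε > 0, choose k ∈ Λ with ‖⟨Zw,(1−k)Zw⟩‖ < ε. Choose k′_n ∈ Λ above both k and k_n. By (6.1), P(k′_n − k_n) → 0 weakly.

By Mazur's theorem there are convex combinations k′ = Σc_nk′_n and k″ = Σc_nk_n with ‖P(k′−k″)‖ < ε. We have k′ ≥ k″, and for all large m,

$$0\le 1-k_m\le 1-k''\le(1-k)+(k'-k'').$$

Thus ‖(1−k_m)Zw‖² ≤ ε + ε‖w‖². This proves the claim.

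Suppose Z is not compact. The compact operators Z²k_nZ² increase strongly to the noncompact operator Z⁴, so they are not norm Cauchy. Hence there are δ > 0 and n₁ < n₂ < … such that the positive operators

$$T_j=Z(k_{n_{j+1}}-k_{n_j})Z$$

satisfy ‖ZT_jZ‖ ≥ δ. By hypothesis, ‖P(T_j)‖ ≥ δ.

By the claim, Σ_j⟨w,T_jw⟩ converges in norm for each w. Every finite sum T of distinct terms T_j satisfies ‖Tw‖² ≤ ‖Z‖²‖⟨w,Tw⟩‖. So every subseries of ΣT_j converges strongly to a positive element of L(W).

Enumerate ℚ as (q_j), and for r ∈ ℝ put S_r = Σ_{q_j<r} T_j. If r < r′, then S_{r′} − S_r dominates some T_j. Hence ‖P(S_{r′}) − P(S_r)‖ ≥ δ. This contradicts separability. ∎

**Proof of Theorem C(1).** Fix an object y of ℬ. There are a module W and η ∈ L(h_y,ΦW) such that

$$L(W,E)\to L(h_y,\Phi E),\qquad T\mapsto\Phi(T)\eta$$

is bijective for every E. For a left adjoint, η is the unit. For a right adjoint, η is the operator adjoint of the counit. By the open mapping theorem there is C with ‖T‖ ≤ C‖Φ(T)η‖ for all T ∈ L(W).

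Let b ∈ ℬ(y,y) = K(h_y), and define Z_b ∈ L(W) by Φ(Z_b)η = ηb. The map

$$P(S)=C^2\,b^*\eta^*\Phi(S)\eta b\in\mathcal B(y,y)$$

is positive. For S ≥ 0,

$$\|Z_b^*SZ_b\|=\|S^{1/2}Z_b\|^2\le C^2\|\Phi(S^{1/2})\eta b\|^2=\|P(S)\|.$$

So Z_b is compact by Lemma 6.1.

Every ξ ∈ Φ(E)(y) = K(h_y,ΦE) factors as ξ′b. Write ξ′ = Φ(T)η. Then ξ = Φ(TZ_b)η, with TZ_b compact. Hence Φ(u_λ)ξ → ξ for any approximate unit (u_λ) of K(E). Now apply Lemma 2.1. ∎

**Proof of Theorem C(2).** We adapt the classical argument with almost disjoint sets which shows that the Calkin algebra has no separable representation.

The representable 𝒜-modules are countably generated, by σ-unitality. Let E be generated by vectors e_n of norm at most 1. Put

$$h=\sum_n2^{-n}\theta_{e_n,e_n},\qquad u_0=0,\qquad u_n=h(h+1/n)^{-1},\qquad k_n=(u_n-u_{n-1})^{1/2}.$$

The compact operators u_n increase strongly to 1.

Let H be the direct sum of copies of E indexed by the nonempty finite binary words s, with inclusions v_s. It is countably generated. For α ∈ {0,1}^ℕ define

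$$V_\alpha e=\sum_{n\ge1}v_{\alpha|n}\,k_ne .$$

This is an isometry E → H. Its adjoint is (f_s) ↦ Σ_n k_n f_{α|n}. That series converges because every finite row (k_p,…,k_q) is a contraction.

If α ≠ β have a longest common initial segment of length m, then V_α\*V_β = u_m. So for ξ ∈ Φ(E)(y),

$$\|\Phi(V_\alpha)\xi-\Phi(V_\beta)\xi\|^2=2\|\langle\xi,\Phi(1-u_m)\xi\rangle\|\ge2\|\xi-\Phi(u_m)\xi\|^2.$$

There are uncountably many α, and Φ(H)(y) is separable. Hence inf_m ‖ξ − Φ(u_m)ξ‖ = 0. Now apply Lemma 2.1. ∎

## 7. Examples

By Theorem A, every C\*-equivalence out of Hilb 𝒜 is continuous if and only if 𝒜 has no proper reflecting ideal.

**Separable or simple coefficients.** If all 𝒜(x,x) are separable, Theorem C(1) applies to σ_ℐ. So there is no proper reflecting ideal. A simple C\*-algebra has none either, since it has no proper essential ideal.

**Commutative algebras.** Let S be a closed subset of a locally compact Hausdorff space Ω. By definition, C₀(Ω∖S) is reflecting in C₀(Ω) exactly when S is nowhere dense and discrete, and every bounded continuous function on Ω∖S extends continuously to Ω. If S has these properties, so does each of its one-point subsets.

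Hence Hilb C₀(Ω) has a discontinuous C\*-autoequivalence if and only if Ω has a non-isolated point s such that every bounded continuous function on Ω∖{s} extends over s. An example is the point ω₁ of [0,ω₁].

**Von Neumann algebras.** An essential ideal I of a von Neumann algebra A is weakly dense, so M(I) = A. The reflecting ideals are therefore the essential ideals of finite codimension. For such an ideal, Î = Â = A, so σ_I(A) = I and σ_I(I) = A. For A = ℓ^∞, the reflecting ideals correspond to the finite sets of free ultrafilters.

**Separability of ℬ cannot be dropped from Theorem C.** For part 1, take a nontrivial reflection over ℓ^∞. For part 2, take 𝒜 = ℂ, ℬ = B(ℓ²) and Φ(H) = B(ℓ²,H). This module is singly generated when H is separable, but K(ℓ²)Φ(ℓ²) is not dense in Φ(ℓ²).

## 8. Proof of Theorem D

A functor Φ *preserves direct sums* if ΣΦ(p_i) = 1 strongly whenever the p_i are the coordinate projections of a direct sum.

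**The dual case.** Suppose every 𝒜(x,x) is dual. Given E, choose a maximal orthogonal family of nonzero compact projections p_i. By Lemma 2.3, ⊕p_iE is complemented in E. A nonzero complement would contain a vector e with ⟨e,e⟩ a minimal projection. Then θ_{e,e} would enlarge the family. So E = ⊕p_iE, and Lemma 2.1 applies to every Φ that preserves direct sums.

**The non-dual case.** The construction is related to modules without frames. Li [Li] first found such modules. Asadi and Hassanpour-Yakhdani [AH] recently constructed them over every non-dual C\*-algebra, using positive definite kernels. We need in addition a completely additive state on L(E) that vanishes on K(E).

*The module.* Let A = 𝒜(x,x) be non-dual. Choose a self-adjoint a ∈ A and distinct spectral points t_n → t > 0, with t_n ≠ t and t_n > t/2. Choose:

- continuous functions g_n: ℝ → [0,1] with disjoint supports in (t/2,∞) and g_n(t_n) = 1;
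- a continuous function g: ℝ → [0,1] with g(0) = 0 and g = 1 on [t/2,∞);
- states φ_n of A extending evaluation at t_n on C\*(a).

For α, β ∈ {0,1}^ℕ put

$$\kappa(\alpha,\alpha)=g(a),\qquad \kappa(\alpha,\beta)=\sum_{n\ge1:\ \alpha|n=\beta|n}g_n(a)\quad(\alpha\ne\beta).$$

On a finite set of sequences that are distinguished by their first M digits,

$$\kappa(\alpha,\beta)=\sum_{n\le M}\delta_{\alpha|n,\beta|n}\,g_n(a)+\delta_{\alpha,\beta}\Bigl(g-\sum_{n\le M}g_n\Bigr)(a).$$

Each term is a positive matrix, so κ is positive definite. Separation and completion of formal combinations gives a Hilbert 𝒜-module E generated by vectors e_α ∈ E(x) with ⟨e_α,e_β⟩ = κ(α,β).

*The state.* For a word s of length n, define a state on L(E) by

$$\omega_s(T)=\varphi_n(\langle e_\alpha,Te_\alpha\rangle),\qquad\text{where }\alpha|n=s.$$

This does not depend on α, since φ_n(⟨e_α−e_β, e_α−e_β⟩) = 0 when α|n = β|n. Let ω be a weak\* cluster point of the sequence of states 2^{-n}Σ_{|s|=n} ω_s.

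Let f = e_βb with b a morphism of 𝒜. For |s| = n and α|n = s,

$$\omega_s(\theta_{f,f})\le\|b\|^2\varphi_n(\kappa(\alpha,\beta)^2)=\|b\|^2\delta_{s,\beta|n}.$$

So ω(θ_{f,f}) = 0. Such vectors f have dense span, so the Cauchy–Schwarz inequality gives ω(K(E)) = 0.

Let μ be the fair coin measure on {0,1}^ℕ. For T ≥ 0 put r_T(α) = sup_n ω_{α|n}(T). This is a Borel function of α, and

$$\omega(T)\le\int r_T\,d\mu,\qquad r_T(\alpha)\le\|\langle e_\alpha,Te_\alpha\rangle\|\le\|T\|.\tag{8.1}$$

*Complete additivity.* Suppose T = Σ_{i∈Γ} T_i strongly, with all T_i ≥ 0. Then ω_s(T) = Σω_s(T_i) for each word s. There are countably many words, so

$$\Gamma_0=\{i:\omega_s(T_i)\ne0\text{ for some }s\}$$

is countable. Exhaust Γ₀ by increasing finite sets Γ_k, and put U_k = T − Σ_{i∈Γ_k} T_i ≥ 0.

Fix α and ε > 0. Choose a finite set Γ′ ⊂ Γ with ‖⟨e_α,(T − Σ_{Γ′}T_i)e_α⟩‖ < ε. Once Γ_k contains Γ′ ∩ Γ₀, we have r_{U_k}(α) ≤ ε. So r_{U_k} → 0 pointwise. By (8.1) and dominated convergence, ω(U_k) → 0. Thus ω(T) = Σω(T_i).

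*The functor.* Let Φ(Z) be the Hilbert space obtained from L(E,Z) with the semi-inner product ω(S\*S′). Let operators act by left composition. This defines a C\*-functor with Φ(E) ≠ 0. It annihilates compact operators because ω does. In particular it is not continuous, so it is not a tensor product functor.

If p_i are the coordinate projections of a direct sum Z and S ∈ L(E,Z), then S\*S = ΣS\*p_iS strongly. Complete additivity of ω gives ΣΦ(p_i) = 1.

If a bounded sequence T_k tends strongly to 0, then ω(S\*T_k\*T_kS) → 0 by (8.1) and dominated convergence. The same holds for the adjoints. So Φ preserves strong limits of bounded sequences.

Finally, an operator T has dense range if and only if TT\*(TT\*+1/k)⁻¹ → 1 strongly. Hence Φ preserves operators with dense range. ∎
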